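\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[The spectral function at special points]{The spectral function of arithmetic hyperbolic manifolds at special points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
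We improve B\'erard's bound $T/\log T$ for the spectral function of a compact Shimura curve, taken between a CM point and any point that does not have the same CM field. The gain is a power of $\log T$ if the second point is Diophantine or CM, and on an explicit closed hyperbolic $3$-manifold we gain a power of $T$. We also show that a point scatterer at a CM point leaves the level spacings unchanged, whatever the coupling. On surfaces the proofs rest on a fractional moment estimate in spectral windows of length $1/\log T$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M=\Gamma\backslash\HH$ be a compact hyperbolic surface. Let $\{\phi_j\}_{j\ge0}$ be a real orthonormal basis of Laplace eigenfunctions, with eigenvalues $E_j=1/4+t_j^2$ in increasing order. We take $t_j\geq0$ whenever $t_j$ is real. Our subject is the spectral function
\[
 N(T;z,w)=\sum_{E_j\le 1/4+T^2}\phi_j(z)\phi_j(w),
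\]
which does not depend on the basis. For distinct points of $M$, H\"ormander's theorem \cite{Ho} gives $N(T;z,w)\ll T$, and B\'erard's method of 1977 \cite{Be} gives
\begin{equation}\label{berard}
 N(T;z,w)\ll \frac{T}{\log T}.
\end{equation}
See Keeler \cite{Ke} and Canzani and Galkowski \cite{CG} for two-point estimates of this strength on general manifolds. In the other direction, Jakobson and Polterovich \cite{JP} showed that $N(T;z,w)=\Omega(T^{1/2})$.

The bound \eqref{berard} is expected to be far from the truth. Dimakis \cite{Di} recently proved that for each $z$ one has $N(T;z,w)\ll T^{5/6+\varepsilon}$ for almost every $w$. His argument uses maximal inequalities and does not apply to a point given in advance. We know of no closed hyperbolic manifold and prescribed pair of points for which the order of B\'erard's bound has been lowered. The obstacle is the exponential growth of $\Gamma$, which keeps the pre-trace formula from resolving spectral windows much shorter than $1/\log T$.

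\subsection{Main results and strategy of proof}
Let $B\subset M_2(\R)$ be an indefinite quaternion division algebra over $\Q$, embedded with algebraic matrix entries. Let $\OO\subset B$ be an Eichler order, and let $\Gamma$ be its group of elements of reduced norm one, modulo $\pm1$. The Shimura curve $M=\Gamma\backslash\HH$ is compact. It may have cone points, but it is smooth if, for example, $13$ ramifies in $B$.

A point $z\in\HH$ is a \emph{CM point} if it is fixed by a non-scalar element of $B$ of positive norm. Such an element generates an imaginary quadratic field, the \emph{CM field} of $z$. The CM points form a countable dense set. We call $w\in\HH$ \emph{Diophantine} if there is an $A>0$ such that
\begin{equation}\label{dioph}
 d(w,\alpha w)\gg |\nr\alpha|^{-A}
\end{equation}
for all non-scalar $\alpha\in\OO$ of positive norm, where $d$ is the hyperbolic distance. Every algebraic number in $\HH$ that is not a CM point is Diophantine, and so is every point outside a set of Hausdorff dimension zero (Lemma \ref{lem:dioph}).

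\begin{theorem}\label{thm:main}
Let $z$ be a CM point, and let $w$ be any point that is not a CM point with the same field up to isomorphism. Then
\[
 N(T;z,w)=o\Big(\frac{T}{\log T}\Big).
\]
Moreover,
\[
 N(T;z,w)\ll
 \begin{cases}
 T(\log T)^{-9/8}&\text{if $w$ is Diophantine},\\
 T(\log T)^{-5/4}&\text{if $w$ is a CM point}.
 \end{cases}
\]
\end{theorem}

Unless we say otherwise, implied constants may depend on the manifold and on the points.

If the cutoff in $N(T;z,w)$ is smoothed at a suitable multiple of the scale $1/\log T$, the pre-trace formula gives a power saving. The cost of smoothing is a sum of $|\phi_j(z)\phi_j(w)|$ over windows of that length, and the Cauchy--Schwarz inequality then leads to \eqref{berard}. We keep the windows as they are and show that this last step is wasteful.

\begin{theorem}\label{thm:frac}
Suppose that the $\phi_j$ are Hecke eigenfunctions, and let $z,w$ be as in Theorem~\ref{thm:main}. Then all three estimates of that theorem hold with $N(T;z,w)$ replaced by
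\begin{equation}\label{window}
 S(T;z,w)=\sum_{|t_j-T|\le 1/\log T}|\phi_j(z)\phi_j(w)|.
\end{equation}
In addition,
\begin{equation}\label{firstabs}
 \sum_{|t_j-T|\le 1/\log T}|\phi_j(z)|\ll \frac{T}{(\log T)^{9/8}}.
\end{equation}
\end{theorem}

To prove this we write $\phi_j(z)$ as a sum of periods $W_j(\chi)$ indexed by ring class characters. If the window is weighted by $|W_j(\chi)|^2$, the Hecke eigenvalue $\lambda_j(p)$ has mean $c_\chi(p)/\sqrt p$, where $c_\chi$ is the coefficient sequence of a theta series. If it is weighted by $\phi_j(w)^2$ with $w$ not CM, the mean is zero. Since $\sum_p c_\chi(p)^2/p$ diverges, the two weights live on nearly disjoint sets of $j$, as in Kakutani's theorem on product measures. We quantify this by means of the inequality
\begin{equation}\label{CS}
 \sum_j\sqrt{a_ja_j'}\le\Big(\sum_j a_j\MM_-(j)\Big)^{1/2}\Big(\sum_j a_j'\MM_+(j)\Big)^{1/2}.
\end{equation}
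Here $a_j,a'_j\ge0$, and the mollifiers $\MM_\pm$ are positive polynomials in the $\lambda_j(p)$ with $\MM_+\MM_-\ge1$.

We add three remarks.
\begin{enumerate}
\item The closest earlier result is due to Chatzakos, Cherubini, Lester and Risager \cite{CCLR}. For Heegner points of distinct squarefree discriminants on the modular surface they proved $\sum_{t_j\le T}|\phi_j(z)\phi_j(w)|\ll T^2(\log T)^{-1/4}$, and applied this to lattice point counting. They use Waldspurger's formula, the Kuznetsov formula and a mollified inequality of the type \eqref{CS}. An average over the whole spectrum gives no information about \eqref{berard}. Theorem~\ref{thm:frac} obtains the same saving in each window of length $1/\log T$, and it also allows $w$ not to be a CM point. Its proof uses neither central $L$-values nor bounds towards the Ramanujan conjecture.

\item Bounding fractional moments with truncated exponentials over blocks of primes is the method of Radziwi{\l}{\l} and Soundararajan \cite{RS}; see also Harper \cite{Ha}. We use a simplification found in Gao's paper \cite{Gao}. Blomer, Brumley and Radziwi{\l}{\l} \cite{BBR} and Assing and Blomer \cite{AB} mollify periods directly, as we do, in their work on simultaneous equidistribution. The Hecke-twisted pre-trace formula comes from Iwaniec and Sarnak \cite{IS}, and Mili\'cevi\'c \cite{Mi} used its bias at CM points to produce large values of eigenfunctions.

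\item The method needs one special point and two different biases. It gives nothing on the diagonal, for two CM points with the same field, or for two Diophantine points.
\end{enumerate}

\subsection{Applications to point scatterers}
Suppose that $M$ is smooth. A point scatterer at $z$ is a self-adjoint extension, other than the Laplacian itself, of the Laplacian restricted to smooth functions vanishing at $z$. These extensions are indexed by a coupling parameter $\kappa\in\R$, and we denote their eigenvalues by $E_0^\kappa\le E_1^\kappa\le\cdots$.

\v Seba \cite{Se} observed numerically that a point scatterer in a rectangular billiard creates level repulsion. Bogomolny, Gerland and Schmit \cite{BGS} derived repulsion in a model with Poisson unperturbed spectrum. In dimension two this is expected only in the strong coupling regime, where $\kappa$ is allowed to vary with the energy \cite{Sh}. For fixed $\kappa$ on a flat two-dimensional torus, Rudnick and Uebersch\"ar \cite{RU} proved that the spacings do not change.

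Arithmetic surfaces are conjectured to have Poisson statistics \cite{BGGS}, so one might expect a strongly coupled scatterer to create repulsion on them too. At a CM point it has no effect on the spacings.

\begin{theorem}\label{thm:scatter}
Let $z$ be a CM point, let $\ell\ge1$, and let $f:\R^\ell\to\R$ be bounded and Lipschitz. Put $s_j=E_{j+1}-E_j$ and $s^\kappa_j=E^\kappa_{j+1}-E^\kappa_j$. Then, uniformly in $\kappa\in\R$,
\[
 \sum_{X<E_j\le 2X}f(s^\kappa_j,\dots,s^\kappa_{j+\ell-1})
 =\sum_{X<E_j\le 2X}f(s_j,\dots,s_{j+\ell-1})+O_f\Big(\frac{X}{(\log X)^{1/20}}\Big).
\]
\end{theorem}

Each sum has $\asymp X$ terms. Hence, for any choice of $\kappa=\kappa(X)$, the perturbed spacings have a limiting distribution exactly when the unperturbed ones do, and the two limits agree.

\subsection{A power saving in dimension three}\label{sec:intro3}
On a closed hyperbolic $3$-manifold we write $E_j=1+t_j^2$ and define $N(T;z,w)$ by summing over $E_j\le1+T^2$. B\'erard's bound is then $T^2/\log T$. In this dimension the bias at a special point can be an exact relation between Hecke eigenvalues, and the saving is much larger.

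Let $\OO_0$ be a maximal order in the definite quaternion algebra over $\Q$ of discriminant $13$. Embed this algebra in $\R\cdot\mathrm{SU}(2)\subset M_2(\C)$ with algebraic entries. Put $\OO'=\OO_0\otimes\Z[i]\subset M_2(\C)$, and let $\Gamma'$ be its group of elements of norm one, modulo $\pm1$. Let $z_0\in\HH^3$ be the point fixed by $\mathrm{SU}(2)$. Call $w\in\HH^3$ Diophantine if \eqref{dioph} holds for all non-scalar $\alpha\in\OO'$.

\begin{theorem}\label{thm:three}
The quotient $\Gamma'\backslash\HH^3$ is a closed smooth manifold. For every Diophantine $w$ there is a $\delta>0$ such that
\[
 N(T;z_0,w)\ll T^{2-\delta}.
\]
\end{theorem}

In the upper half-space model one may take $w=(x+ix^2,1)$, where $x$ is any real algebraic number of sufficiently large degree.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the geometric and arithmetic facts that we need. We evaluate twisted second moments in Section \ref{sec:twisted} and use them in Section \ref{sec:frac} to prove Theorem \ref{thm:frac}. Theorems \ref{thm:main}, \ref{thm:scatter} and \ref{thm:three} are proved in Sections \ref{sec:main}, \ref{sec:scatter} and \ref{sec:three}.

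\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke operators}
For $n\ge1$ let $\OO_n$ be the set of elements of $\OO$ of reduced norm $n$, modulo $\pm1$. Let $q$ be the reduced discriminant of $\OO$. If $(n,q)=1$, then $\Gamma\backslash\OO_n$ has $\sigma(n)=\sum_{m\mid n}m$ elements, and the operators
\[
 T_nf(z)=\frac1{\sqrt n}\sum_{\alpha\in\Gamma\backslash\OO_n}f(\alpha z)
\]
are self-adjoint and commute with each other and with the Laplacian; see \cite[\S5.3]{Miy} and \cite[\S1]{IS}. From now on $T_n\phi_j=\lambda_j(n)\phi_j$. The function $\lambda_j$ is real and multiplicative, and $|\lambda_j(n)|\le\sigma(n)/\sqrt n\ll n$. The Hecke relations read
\begin{equation}\label{hecke}
 \lambda_j(p^m)=U_m(\lambda_j(p)),
\end{equation}
where $U_m$ is the polynomial with $U_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$.

Since $M$ is compact, a disc of radius $r$ contains $O(e^r)$ points of any $\Gamma$-orbit, counted with multiplicity. Hence, uniformly in $z$ and $w$,
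\begin{equation}\label{count}
 \#\{\alpha\in\OO_n:d(\alpha z,w)\le r\}\ll\sigma(n)e^r\qquad\text{if }(n,q)=1.
\end{equation}
If $w=gi$ with $g\in\mathrm{SL}_2(\R)$, and $\|\cdot\|$ is the Frobenius norm, then for every $n$
\begin{equation}\label{frob}
 2n\cosh d(w,\alpha w)=\|g^{-1}\alpha g\|^2\qquad(\alpha\in\OO_n).
\end{equation}
So the elements of $\OO_n$ that move some point of a fixed compact set by at most $1$ have coordinates $O(\sqrt n)$ in a basis of $\OO$. In particular there are $O(n^2)$ of them.

We also use the global and local Weyl laws in the weak form
\begin{equation}\label{weyl}
 \sum_{E_j\le X}1\asymp X,\qquad \sum_{E_j\le X}\phi_j(z)^2\asymp X\qquad(X\ge1).
\end{equation}

\subsection{The pre-trace formula}
For an even real function $g\in C_c^\infty(\R)$ put
\begin{equation}\label{transform}
 h(t)=\int_\R g(u)e^{itu}\,du,\qquad
 k(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{g'(u)\,du}{\sqrt{\cosh u-\cosh r}}.
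\end{equation}
Applying $T_n$ to Selberg's pre-trace formula \cite[\S1.8 and Theorem 7.4]{Iw} gives
\begin{equation}\label{pretrace}
 \sum_jh(t_j)\lambda_j(n)\phi_j(z)\phi_j(w)=\frac1{\sqrt n}\sum_{\alpha\in\OO_n}k(d(\alpha z,w))\qquad\text{if }(n,q)=1.
\end{equation}
The kernel can also be written as
\begin{equation}\label{inversion}
 k(r)=\frac1{4\pi}\int_\R h(t)P_{-1/2+it}(\cosh r)\,t\tanh(\pi t)\,dt.
\end{equation}
The Legendre function here has modulus at most $1$ and equals $1$ at $r=0$. Thus $|k(r)|\le k(0)$ whenever $h\ge0$ on $\R$.

\begin{lemma}\label{lem:kernel}
Let $r,T>0$. Suppose that $g'(u)=\Re(\psi(u)e^{iTu})$ for $u\ge r$, where $\psi$ is $C^1$ and vanishes for large $u$. Then, with an absolute constant,
\[
 k(r)\ll (Tr)^{-1/2}\int_r^\infty|\psi'(u)|\,du.
\]
\end{lemma}

\begin{proof}
Let $V$ be the integral on the right, so that $|\psi|\le V$. The function $\omega(u)=(\cosh u-\cosh r)^{-1/2}$ is decreasing and is at most $(r(u-r))^{-1/2}$. The range $r\le u\le r+1/T$ therefore contributes at most $2V(Tr)^{-1/2}$ to the integral in \eqref{transform}. On the remaining range, one integration by parts gives the bound $3V\omega(r+1/T)/T\le3V(Tr)^{-1/2}$.
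\end{proof}

\subsection{CM points}
Let $z$ be a CM point with field $K\subset B$. Its stabilizer in the group $B_+^\times$ of elements of positive norm is $K^\times$. Let $R=K\cap\OO$, an order of discriminant $D<0$. We write a hat for the tensor product with $\widehat\Z$. The class group of invertible ideals of $R$ is
\[
 \Cl_R=K^\times\backslash\widehat K^\times/\widehat R^\times,
\]
where an idele $s$ corresponds to the ideal $K\cap s\widehat R$.

Fix representatives $s\in\widehat K^\times$ for $\Cl_R$. Strong approximation \cite[Chapter 28]{Vo} gives $\widehat B^\times=B_+^\times\widehat\OO^\times$, so we can write $s=\beta_su_s$ with $\beta_s\in B_+^\times$ and $u_s\in\widehat\OO^\times$. For the trivial class we take $s=\beta_s=1$. Put $z_s=\beta_s^{-1}z$.

\begin{lemma}\label{lem:cm}
Let $s,s'$ be two of the representatives and let $n\ge1$.
\begin{enumerate}
\item The number of $\alpha\in\OO_n$ with $\alpha z_s=z_{s'}$ is $|R^\times|/2$ times the number of invertible integral ideals of $R$ of norm $n$ in the class of $s/s'$.
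\item Every other $\alpha\in\OO_n$ satisfies $d(\alpha z_s,z_{s'})\gg n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in B_+^\times$ put $\gamma=\beta_{s'}\alpha\beta_s^{-1}$, so that $d(\alpha z_s,z_{s'})=d(\gamma z,z)$. This distance vanishes exactly when $\gamma\in K^\times$. In that case $\alpha=u_{s'}(\gamma s/s')u_s^{-1}$, so $\alpha\in\OO$ if and only if $\gamma s/s'\in\widehat K\cap\widehat\OO=\widehat R$. Also $\nr\alpha$ is the norm of the ideal attached to $\gamma s/s'$. As $\gamma$ runs over $K^\times/\{\pm1\}$, each ideal in the class of $s/s'$ occurs $|R^\times|/2$ times. This proves (1).

For (2), take $\omega\in K$ with $\omega^2=D$. Then
\[
 2|D|\cosh d(\gamma z,z)=-\tr(\gamma\omega\gamma^{-1}\omega).
\]
Indeed, after conjugating $z$ to $i$ this becomes \eqref{frob}. Since $n\alpha^{-1}\in\OO$, it follows that $\cosh d(\gamma z,z)\in(Cn)^{-1}\Z$ for a fixed positive integer $C$. If this number is not $1$, it is at least $1+1/(Cn)$.
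\end{proof}

\subsection{Ring class characters}
For a character $\chi$ of $\Cl_R$ define
\[
 W_j(\chi)=\frac1{|\Cl_R|}\sum_s\chi(s)\phi_j(z_s),\qquad c_\chi(n)=\sum_{N\mathfrak a=n}\chi(\mathfrak a),
\]
where $\mathfrak a$ runs over the invertible integral ideals of $R$. By orthogonality of characters,
\begin{equation}\label{decomp}
 \phi_j(z)=\sum_\chi W_j(\chi).
\end{equation}

We recall some class field theory \cite[\S\S7--9]{Cox}. On integers coprime to $D$ the function $c_\chi$ is real and multiplicative, and $|c_\chi(p^m)|\le m+1$. The ring class field of $R$ has Galois group $\Cl_R\rtimes\Z/2\Z$ over $\Q$, where $\Z/2\Z$ acts by inversion. Let $\varrho_\chi$ be the two-dimensional representation of this group induced from $\chi$. Then $c_\chi(p)=\tr\varrho_\chi(\mathrm{Frob}_p)$ for $p\nmid D$. On $\Cl_R$ we have $\varrho_\chi=\chi\oplus\chi^{-1}$, and the other elements act as involutions of trace zero. Hence $\det\varrho_\chi$ is the quadratic character of $K$.

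\begin{lemma}\label{lem:cheb}
For $Y\ge3$ we have
\[
 \sum_{p\le Y}\frac{c_\chi(p)^2}{p}\ge\log\log Y+O(1).
\]
If $\chi'$ is a ring class character of an imaginary quadratic field not isomorphic to $K$, then
\[
 \sum_{p\le Y}\frac{(c_\chi(p)-c_{\chi'}(p))^2}{p}\ge2\log\log Y+O(1).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a real virtual character of a finite Galois group over $\Q$. The Chebotarev density theorem, with its classical error term, gives
\[
 \sum_{p\le Y}\frac{\psi(\mathrm{Frob}_p)^2}{p}=\langle\psi,\psi\rangle\log\log Y+O(1),
\]
and $\langle\psi,\psi\rangle$ is at least the number of irreducible constituents of $\psi$. The first claim follows by taking $\psi=\tr\varrho_\chi$. For the second take $\psi=\tr\varrho_\chi-\tr\varrho_{\chi'}$. It is non-zero because the two determinants differ, and it has degree zero. So it has at least two constituents.
\end{proof}

\subsection{Diophantine points}
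Let $Q_w(T)$ be the least $n$ for which some non-scalar $\alpha\in\OO_n$ satisfies $d(w,\alpha w)\le T^{-1/2}$. For each $n$, only finitely many $\alpha\in\OO_n$ move $w$ by at most $1$. Therefore, as $T\to\infty$,
\begin{equation}\label{Qw}
\begin{aligned}
 &Q_w(T)\to\infty&&\text{if $w$ is not a CM point},\\
 &Q_w(T)\gg T^{1/(2A)}&&\text{if $w$ satisfies \eqref{dioph}}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:near}
Let $\alpha\in\OO_n$ be non-scalar, and suppose that $d(w,\alpha w)\le\delta\le1/(2\sqrt n)$. Then $\alpha$ is elliptic, and $w$ is within distance $2\delta\sqrt n$ of its fixed point.
\end{lemma}

\begin{proof}
As $B$ is a division algebra, the integer $(\tr\alpha)^2-4n$ is not zero. If it were positive, the translation length $l$ of $\alpha$ would satisfy
\[
 \sinh^2(l/2)=\frac{(\tr\alpha)^2-4n}{4n}\ge\frac1{4n},
\]
which contradicts $l\le\delta$. So $\alpha$ is a rotation through an angle $\theta$ with $\sin^2(\theta/2)\ge1/(4n)$. If $w$ has distance $r$ from the centre, then $\sinh(r)|\sin(\theta/2)|=\sinh(d(w,\alpha w)/2)\le\delta$.
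\end{proof}

\begin{lemma}\label{lem:dioph}
Every algebraic $w\in\HH$ that is not a CM point is Diophantine. The points that are not Diophantine form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For algebraic $w$ we may choose $g$ in \eqref{frob} with algebraic entries. Then
\begin{equation}\label{liouville}
 4|\nr\alpha|^2\sinh^2d(w,\alpha w)=\|g^{-1}\alpha g\|^4-4|\nr\alpha|^2
\end{equation}
is a fixed polynomial, with algebraic coefficients, in the integer coordinates of $\alpha$. If $d(w,\alpha w)\le1$, these coordinates are $O(|\nr\alpha|^{1/2})$. The value is non-zero unless $\alpha$ fixes $w$, so Liouville's inequality gives \eqref{dioph}.

Now suppose that $w$ is neither CM nor Diophantine, and let $A>1$. Then for infinitely many $n$ some non-scalar $\alpha\in\OO_n$ has $d(w,\alpha w)\le n^{-A}$. For each large $n$, Lemma \ref{lem:near} covers the points of a fixed compact set that have this property by $O(n^2)$ discs of radius $2n^{1/2-A}$. The dimension is thus at most $3/(A-1/2)$, and $A$ is arbitrary.
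\end{proof}

\section{Twisted second moment}\label{sec:twisted}

Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$, such that $\rho>0$ on $[-1,1]$ and $\widehat\rho(u)=\int\rho(t)e^{-itu}dt$ is supported in $[-1,1]$. A multiple of the squared Fourier transform of a non-negative even bump function on $[-1/2,1/2]$ will do. For large $T$ put
\begin{equation}\label{testfn}
 L=\frac{\log T}{100},\qquad g(u)=\frac{\widehat\rho(u/L)\cos(Tu)}{\pi L},\qquad h(t)=\rho(L(t-T))+\rho(L(t+T)).
\end{equation}
Then $g$ and $h$ are related as in \eqref{transform}. The kernel $k$ vanishes for $r>L$, and \eqref{inversion} gives
\[
 k(0)\sim\frac{T}{2\pi L}\asymp\frac T{\log T}.
\]
Let $c_0$ be the indicator function of the squares.

\begin{theorem}\label{thm:twisted}
Let $T$ be large, $n\le T^{1/20}$ and $(n,q)=1$.
\begin{enumerate}
\item For a CM point with order $R$, and a character $\chi$ of $\Cl_R$,
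\[
 \frac1{k(0)}\sum_{t_j\in\R}h(t_j)\lambda_j(n)|W_j(\chi)|^2=\frac{|R^\times|}{2|\Cl_R|}\,\frac{c_\chi(n)}{\sqrt n}+O(T^{-1/10}).
\]
\item For any $w$ with $n<Q_w(T)$,
\[
 \frac1{k(0)}\sum_{t_j\in\R}h(t_j)\lambda_j(n)\phi_j(w)^2=\frac{c_0(n)}{\sqrt n}+O(T^{-1/10}).
\]
\item We have
\[
 \frac1{k(0)}\sum_{t_j\in\R}h(t_j)\lambda_j(n)=\vol(M)\frac{c_0(n)}{\sqrt n}+O(T^{-1/10}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:kernel} applies with
\[
 \psi(u)=\frac{iT\widehat\rho(u/L)+L^{-1}\widehat\rho\,'(u/L)}{\pi L},\qquad \int|\psi'|\ll \frac TL\ll k(0).
\]
So $k(r)\ll k(0)T^{-1/4}$ for $r\ge T^{-1/2}$. By \eqref{count}, the terms of \eqref{pretrace} with $d(\alpha z,w)>T^{-1/2}$ contribute
\[
 \ll k(0)\,n\,T^{-1/4+1/100}\ll k(0)T^{-1/10}.
\]
There are finitely many non-real $t_j$. They satisfy $|t_j|\le1/2$, so $h(t_j)\ll e^{L/2}$, and they contribute $O(nT^{1/200})$. Hence, uniformly in $z$ and $w$,
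\begin{equation}\label{nearterms}
 \sum_{t_j\in\R}h(t_j)\lambda_j(n)\phi_j(z)\phi_j(w)=\frac1{\sqrt n}\!\!\sum_{\substack{\alpha\in\OO_n\\ d(\alpha z,w)\le T^{-1/2}}}\!\!k(d(\alpha z,w))+O(k(0)T^{-1/10}).
\end{equation}

For (1), expand
\[
 |W_j(\chi)|^2=\frac1{|\Cl_R|^2}\sum_{s,s'}\chi(s/s')\phi_j(z_s)\phi_j(z_{s'})
\]
and apply \eqref{nearterms} to each pair. By Lemma \ref{lem:cm}(2), only the $\alpha$ with $\alpha z_s=z_{s'}$ remain. Lemma \ref{lem:cm}(1) counts these, and each class occurs $|\Cl_R|$ times as $s/s'$.

For (2), take $z=w$ in \eqref{nearterms}. Only scalars remain, and $\OO_n$ contains exactly $c_0(n)$ of them.

For (3), take $z=w$ and integrate over a compact fundamental domain. The scalars give the main term. At most $O(n^2)$ non-scalar elements occur, and by Lemma \ref{lem:near} each occurs on a set of area $O(n/T)$. As $|k|\le k(0)$, their total contribution is $O(k(0)n^{5/2}/T)$.
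\end{proof}

\section{Fractional moment}\label{sec:frac}

Fix $p_0\ge\max(100,q)$, and let $\mathcal N$ be the set of positive integers with no prime factor $p\le p_0$. Call $c:\mathcal N\to\R$ \emph{admissible} if it is multiplicative and $|c(p^m)|\le m+1$. We deduce Theorem \ref{thm:frac} from the following statement about arbitrary weights.

\begin{proposition}\label{prop:frac}
Let $c,c'$ be admissible and let $Y\ge3$. Let $(a_j)$ and $(a_j')$ be non-negative summable sequences such that
\begin{equation}\label{hyp}
 \sum_ja_j\lambda_j(n)=\frac{c(n)}{\sqrt n}+O(Y^{-2}),\qquad \sum_ja'_j\lambda_j(n)=\frac{c'(n)}{\sqrt n}+O(Y^{-2})
\end{equation}
for all $n\in\mathcal N$ with $n\le Y$. Then
\[
 \sum_j\sqrt{a_ja_j'}\ll\exp\Big(-\frac18\sum_{p_0<p\le Y}\frac{(c(p)-c'(p))^2}{p}\Big),
\]
where the implied constant depends only on those in \eqref{hyp}.
\end{proposition}

\subsection{The mollifier and the key inequality}
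Write $e_m(v)=\sum_{i=0}^m v^i/i!$. The next inequality, which can be found in \cite[Lemma 4.1]{Gao}, holds for all real arguments. It therefore spares us any separate treatment of eigenfunctions with large Hecke eigenvalues.

\begin{lemma}\label{lem:key}
If $m\ge2$ is even and $v\in\R$, then $e_m(v)>0$ and $e_m(v)e_m(-v)\ge1$.
\end{lemma}

\begin{proof}
The product is even in $v$ and equals $1$ at $v=0$. Since $e_m'(v)=e_m(v)-v^m/m!$, its derivative is $(e_m(v)-e_m(-v))v^m/m!$, which is non-negative for $v\ge0$. This gives the inequality. In particular $e_m$ has no real zero, so it is positive.
\end{proof}

Put $x=Y^{1/6}$ and $b_p=(c(p)-c'(p))/2$, so that $|b_p|\le2$. Divide the primes $p_0<p\le x$ into the blocks
\[
 \PP_r=\{p>p_0:\ x^{e^{-r}}<p\le x^{e^{1-r}}\},\qquad r\ge1.
\]
Only finitely many blocks are non-empty, and Mertens' theorem gives $\sum_{p\in\PP_r}1/p\ll1$. For real variables $\mathbf X=(X_p)_{p_0<p\le x}$ define
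\[
 P_r(\mathbf X)=\sum_{p\in\PP_r}\frac{b_pX_p}{\sqrt p},\qquad \MM_\pm(\mathbf X)=\prod_{r\ge1}e_{2r}(\pm P_r(\mathbf X)).
\]
By Lemma \ref{lem:key}, we have $\MM_\pm>0$ and $\MM_+\MM_-\ge1$ everywhere. Let $\MM_\pm(j)$ denote the value at $X_p=\lambda_j(p)$.

Put $\Lambda_n(\mathbf X)=\prod_{p^m\|n}U_m(X_p)$. A monomial $\prod X_p^{m_p}$ is a linear combination of the $\Lambda_n$ with $n\mid\prod p^{m_p}$. Since $\sum_{r\ge1}2re^{1-r}=2(1-1/e)^{-2}<6$, every monomial in $\MM_\pm$ has $\prod p^{m_p}\le x^6=Y$. By \eqref{hecke}, there are thus real coefficients $v_\pm(n)$, supported on integers composed of the primes $p_0<p\le x$, such that
\begin{equation}\label{expand}
 \MM_\pm(\mathbf X)=\sum_{n\le Y}v_\pm(n)\Lambda_n(\mathbf X),\qquad \MM_\pm(j)=\sum_{n\le Y}v_\pm(n)\lambda_j(n).
\end{equation}

\subsection{Preliminary lemmas}
The polynomials $U_m$ are orthonormal for the measure $d\mu(u)=(2\pi)^{-1}\sqrt{4-u^2}\,du$ on $[-2,2]$, and $|U_m|\le m+1$ there. For any admissible function $\xi$ and any $p>p_0$ consider
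\[
 d\mu_{\xi,p}(u)=\sum_{m\ge0}\frac{\xi(p^m)}{p^{m/2}}U_m(u)\,d\mu(u).
\]
This is a probability measure, because $\sum_{m\ge1}(m+1)^210^{-m}<1$. Let $\EE_\xi$ denote expectation when the $X_p$ are independent with these laws. Orthonormality gives
\begin{equation}\label{model}
 \EE_\xi\Lambda_n=\frac{\xi(n)}{\sqrt n},\qquad \EE_\xi X_p=\frac{\xi(p)}{\sqrt p},\qquad \EE_\xi X_p^2=1+O\Big(\frac1p\Big).
\end{equation}

\begin{lemma}\label{lem:mean}
For every admissible $\xi$ we have, with an absolute constant,
\[
 \EE_\xi\MM_\pm\ll\exp\Big(\sum_{p_0<p\le x}\frac{\pm b_p\xi(p)+b_p^2/2}{p}\Big).
\]
\end{lemma}

\begin{proof}
Let $|u|\le2$. Since $|X_p|\le2$, Taylor expansion and \eqref{model} give
\begin{equation}\label{mgf}
 \EE_\xi\exp\Big(\frac{ub_pX_p}{\sqrt p}\Big)=\exp\Big(\frac{ub_p\xi(p)+u^2b_p^2/2}{p}+O(p^{-3/2})\Big).
\end{equation}
In particular $\EE_\xi e^{uP_r}\asymp1$ for every $r$. For real $v$ we have
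\[
 |e^v-e_{2r}(v)|\le\sum_{i>2r}\frac{|v|^i}{i!}\le4^{-r}(e^{2v}+e^{-2v}).
\]
Hence $0<\EE_\xi e_{2r}(\pm P_r)\le(1+C4^{-r})\EE_\xi e^{\pm P_r}$ with an absolute $C$. The $P_r$ are independent, so we may multiply these bounds over $r$ and apply \eqref{mgf} with $u=\pm1$.
\end{proof}

\begin{lemma}\label{lem:coeff}
We have $\sum_{n\le Y}|v_\pm(n)|\ll Y(\log Y)^3$.
\end{lemma}

\begin{proof}
Let $\xi$ be the indicator function of $\{1\}$, so that each $X_p$ has law $\mu$. Then $v_\pm(n)=\EE_\xi(\MM_\pm\Lambda_n)$. On the support of the measure, $|\Lambda_n|$ is at most the number $\tau(n)$ of divisors of $n$. Positivity of $\MM_\pm$ and Lemma \ref{lem:mean} now give
\[
 |v_\pm(n)|\le\tau(n)\EE_\xi\MM_\pm\ll\tau(n)(\log Y)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frac}]
By \eqref{hyp}, \eqref{expand}, \eqref{model} and the last two lemmas,
\[
 \sum_ja_j\MM_-(j)=\EE_c\MM_-+O(Y^{-1/2})\ll\exp\Big(\sum_{p_0<p\le x}\frac{-b_pc(p)+b_p^2/2}{p}\Big).
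\]
The error term is absorbed because each numerator is at least $-2$, so that the exponential is $\gg(\log Y)^{-2}$. In the same way,
\[
 \sum_ja'_j\MM_+(j)\ll\exp\Big(\sum_{p_0<p\le x}\frac{b_pc'(p)+b_p^2/2}{p}\Big).
\]
The two numerators add up to $-b_p^2$. Hence \eqref{CS} gives
\[
 \sum_j\sqrt{a_ja'_j}\ll\exp\Big(-\frac12\sum_{p_0<p\le x}\frac{b_p^2}{p}\Big).
\]
Finally, the primes $x<p\le Y$ change the last sum by $O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frac}}
Choose $p_0$ larger than $100$, $q$ and the absolute discriminants of the CM orders involved. Then $c_0$ and the functions $c_\chi$ are admissible. We set $a_j=a'_j=0$ when $t_j$ is not real. For a character $\chi$ of $\Cl_R$ and real $t_j$ put
\[
 a_j=\frac{2|\Cl_R|}{|R^\times|}\,\frac{h(t_j)|W_j(\chi)|^2}{k(0)}.
\]
By Theorem \ref{thm:twisted}(1), this sequence satisfies \eqref{hyp} with $c=c_\chi$ for every $3\le Y\le T^{1/20}$. Note also that $h(t)\gg1$ for $|t-T|\le1/\log T$.

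Suppose first that $w$ is not a CM point. Take
\[
 a'_j=\frac{h(t_j)\phi_j(w)^2}{k(0)},\qquad c'=c_0,\qquad Y=\min(Q_w(T)-1,\,T^{1/20}).
\]
Theorem \ref{thm:twisted}(2) supplies the second half of \eqref{hyp}. As $c_0(p)=0$, Proposition \ref{prop:frac} and Lemma \ref{lem:cheb} give
\[
 \sum_{t_j\in\R}h(t_j)|W_j(\chi)\phi_j(w)|\ll k(0)(\log Y)^{-1/8}.
\]
Summing over $\chi$ and using \eqref{decomp}, we obtain
\[
 S(T;z,w)\ll\frac{T}{\log T\,(\log Y)^{1/8}}.
\]
By \eqref{Qw} we have $Y\to\infty$, and $\log Y\gg\log T$ if $w$ is Diophantine. This proves both claims for such $w$.

For \eqref{firstabs} we argue in the same way with $a'_j=h(t_j)/(\vol(M)k(0))$ and $Y=T^{1/20}$, using Theorem \ref{thm:twisted}(3).

Finally, let $w$ be a CM point with a different field. Decompose $\phi_j(w)$ as in \eqref{decomp}. For each of its characters $\chi'$, define $a'_j$ in the same way as $a_j$, and take $c'=c_{\chi'}$ and $Y=T^{1/20}$. The second part of Lemma \ref{lem:cheb} gives $\sum_j\sqrt{a_ja'_j}\ll(\log T)^{-1/4}$. Summing over $\chi$ and $\chi'$ yields $S(T;z,w)\ll T(\log T)^{-5/4}$. \qed

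\section{Proof of the main theorem}\label{sec:main}

The passage from short windows to the spectral function is the usual smoothing argument.

\begin{proposition}\label{prop:smooth}
If $w\notin\Gamma z$, then for large $T$
\[
 N(T;z,w)\ll T^{51/100}+\sup_{T/2\le U\le2T}S(U;z,w).
\]
\end{proposition}

\begin{proof}
Keep $L$ as in \eqref{testfn}, and apply \eqref{pretrace} with $n=1$ to the pair
\begin{equation}\label{cutoff}
 G(u)=\frac{\sin(Tu)}{\pi u}\,\widehat\rho(u/L),\qquad H(t)=L\int_{-T}^T\rho(L(t-v))\,dv
\end{equation}
in place of $g$ and $h$. Let $r_0>0$ be the distance from $w$ to $\Gamma z$. With $b(u)=\widehat\rho(u/L)/(\pi u)$ we have $G'(u)=\Re(\psi(u)e^{iTu})$, where $\psi=Tb-ib'$. Since $\int_{r_0}^\infty|\psi'|\ll T$, Lemma \ref{lem:kernel} shows that the kernel is $O(T^{1/2})$ for $r\ge r_0$. It vanishes for $r>L$, so the geometric side is $O(T^{1/2}e^L)$. Each non-real $t_j$ has $H(t_j)\ll e^{L/2}\log T$. Therefore
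\[
 \sum_{t_j\in\R}H(t_j)\phi_j(z)\phi_j(w)\ll T^{51/100}.
\]

As $\rho$ is a Schwartz function of integral one,
\[
 H(t)-\mathbf 1_{[0,T]}(t)\ll(1+L|t-T|)^{-4}\qquad(t\ge0).
\]
It follows that
\[
 N(T;z,w)\ll T^{51/100}+\sum_{t_j\in\R}\frac{|\phi_j(z)\phi_j(w)|}{(1+L|t_j-T|)^4}.
\]
By \eqref{weyl} and Cauchy--Schwarz, the terms with $|t_j-T|>T/2$ contribute $O(1)$. We cover the remaining range by consecutive intervals of length $1/\log(2T)$. The $i$th interval on either side of $T$ contributes $\ll i^{-4}S(U;z,w)$ for some $U\in[T/2,2T]$, and we sum over $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All points of $\Gamma z$ have the same CM field up to isomorphism, so $w\notin\Gamma z$. We compute $N(T;z,w)$ in a Hecke basis and insert Theorem \ref{thm:frac} into Proposition~\ref{prop:smooth}.
\end{proof}

\section{The level spacings of a point scatterer}\label{sec:scatter}

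Put
\[
 F(\zeta)=\sum_j\phi_j(z)^2\Big(\frac1{E_j-\zeta}-\frac{E_j}{1+E_j^2}\Big).
\]
The spectrum of the scatterer with parameter $\kappa$ is obtained from the Laplace spectrum by deleting one copy of each pole of $F$ and adding each real solution of $F(x)=\kappa$; see Colin de Verdi\`ere \cite{CdV}. The function $F$ increases from $-\infty$ to $+\infty$ between consecutive poles, and by \eqref{weyl} it also does so on $(-\infty,0)$. Thus, for $x$ outside both spectra,
\[
 \#\{j:E_j^\kappa\le x\}-\#\{j:E_j\le x\}=
 \begin{cases}1&\text{if }F(x)>\kappa,\\0&\text{if }F(x)<\kappa.\end{cases}
\]
Consequently $E_j^\kappa\le E_j\le E_{j+1}^\kappa$, and
\begin{equation}\label{signs}
 F>\kappa\ \text{ on }(E_j^\kappa,E_j),\qquad F<\kappa\ \text{ on }(E_{j},E_{j+1}^\kappa).
\end{equation}

Let $X$ be large, and divide $(X,2X]$ into intervals $J$ of equal length $y\asymp(\log X)^{1/20}$. Let $\eta_J$ be the smaller of the measures of the sets $\{x\in J:F(x)>\kappa\}$ and $\{x\in J:F(x)<\kappa\}$. We show that one sign prevails on most intervals. For this we use Krein's description of the spectral shift as the argument of $F-\kappa$ \cite[Chapter 11]{Si}.

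\begin{lemma}\label{lem:shift}
If $z$ is a CM point, then $\sum_J\eta_J\ll X(\log X)^{-1/20}$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
On the upper half-plane $\Im F>0$, so $\theta=\arg(F-\kappa)$ is harmonic with values in $(0,\pi)$. It is the Poisson integral of its boundary values, which are $0$ where $F>\kappa$ and $\pi$ where $F<\kappa$. For $x\in J$, the Poisson kernel of the point $x+iy$ is at least $1/(2\pi y)$ on $J$. So both $\theta(x+iy)$ and $\pi-\theta(x+iy)$ are at least $\eta_J/(2y)$, and
\begin{equation}\label{eta}
 \sum_J\eta_J\ll\int_X^{2X}\sin\theta(x+iy)\,dx.
\end{equation}
The function $\Phi=-1/(F-\kappa)$ also has positive imaginary part, and
\begin{equation}\label{sine}
 \sin^2\theta=\Im F\cdot\Im\Phi.
\end{equation}
We estimate the two factors separately.

Let $\zeta_0=X+i(X+y)$. By \eqref{weyl} we have $\Im F(\zeta_0)\gg1$, so $\Im\Phi(\zeta_0)\le1/\Im F(\zeta_0)\ll1$ for all $\kappa$. A positive harmonic function dominates the Poisson integral of its values on a lower horizontal line. Hence
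\begin{equation}\label{Phi}
 \int_X^{2X}\Im\Phi(x+iy)\,dx\ll X\,\Im\Phi(\zeta_0)\ll X.
\end{equation}

Next, summing \eqref{firstabs} over windows gives $\sum_{E_j\le4X}|\phi_j(z)|\ll X(\log X)^{-1/8}$. By H\"older's inequality and \eqref{weyl},
\[
 \sum_{E_j\le4X}|\phi_j(z)|^{6/5}\le\Big(\sum_{E_j\le4X}|\phi_j(z)|\Big)^{4/5}\Big(\sum_{E_j\le4X}\phi_j(z)^2\Big)^{1/5}\ll\frac{X}{(\log X)^{1/10}}.
\]
For $X\le x\le2X$ we have, again by \eqref{weyl},
\[
 \Im F(x+iy)=\sum_{E_j\le4X}\frac{y\,\phi_j(z)^2}{(E_j-x)^2+y^2}+O\Big(\frac yX\Big).
\]
The function $u^{3/5}$ is subadditive, and $\int_\R(y/(u^2+y^2))^{3/5}du\ll y^{2/5}$. Therefore
\begin{equation}\label{ImF}
 \int_X^{2X}(\Im F(x+iy))^{3/5}dx\ll\frac{Xy^{2/5}}{(\log X)^{1/10}}+X\Big(\frac yX\Big)^{3/5}\ll\frac X{(\log X)^{2/25}}.
\end{equation}

By \eqref{sine} we have $\sin\theta\le(\sin\theta)^{3/4}=(\Im F)^{3/8}(\Im\Phi)^{3/8}$. H\"older's inequality with exponents $8/5$ and $8/3$, together with \eqref{Phi} and \eqref{ImF}, now bounds the integral in \eqref{eta} by a constant times
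\[
 \big(X(\log X)^{-2/25}\big)^{5/8}X^{3/8}=X(\log X)^{-1/20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
Write $f_j^\kappa$ and $f_j$ for the summands on the two sides. Fix an interval $J$ containing at least one $E_j$, and let $a\le j\le b$ be the indices with $E_j\in J$. For $a<j\le b$, the intervals $(E_{j-1},E_j^\kappa)$ and $(E_j^\kappa,E_j)$ are pairwise disjoint and lie in $J$. By \eqref{signs} there is an $\epsilon\in\{0,1\}$, depending on $J$, such that
\[
 \sum_{a<j\le b}|E_j^\kappa-E_{j-\epsilon}|\le\eta_J.
\]
For $a<j\le b-\ell$, the Lipschitz property gives
\[
 f_j^\kappa-f_{j-\epsilon}\ll_f\sum_{i=0}^\ell|E_{j+i}^\kappa-E_{j+i-\epsilon}|.
\]
This pairs all but $O(\ell)$ of the terms $f_j^\kappa$ and $f_j$ with $a\le j\le b$. Since $f$ is bounded,
\[
 \sum_{E_j\in J}(f_j^\kappa-f_j)\ll_f1+\eta_J.
\]
We sum over the $X/y$ intervals and apply Lemma \ref{lem:shift}.
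\end{proof}

\section{The three-dimensional case}\label{sec:three}

We use the notation of Section \ref{sec:intro3}. The prime $13$ splits in $\Q(i)$. So $\OO'$ is a maximal order in the quaternion division algebra over $\Q(i)$ ramified at the two primes above $13$, and $\Gamma'$ is cocompact. A non-trivial torsion element of $\Gamma'$ would have trace $0$ or $\pm1$. Its characteristic polynomial would then split over $\Q_{13}$, which is impossible for a non-scalar element of a central division algebra over that field. Hence $\Gamma'\backslash\HH^3$ is a closed manifold.

Formula \eqref{liouville} remains valid for $w=gz_0$ with $g\in\mathrm{SL}_2(\C)$. So a point with algebraic coordinates is Diophantine unless it lies on the axis of a non-scalar element of $\OO'$. The finite endpoints of these axes are algebraic of bounded degree. If $(x+ix^2,1)$ lies on an axis, then $1,x,x^2$ are linearly dependent over a number field of bounded degree. This justifies the example given after Theorem \ref{thm:three}.

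For $\nu\in\Z[i]$ coprime to $13$, let $\OO'_\nu$ be the set of elements of reduced norm $\nu$, modulo $\pm1$. Since $\Q(i)$ has class number one, Eichler's theorems \cite[Chapter 28]{Vo} show that every left ideal of $\OO'$ is principal and that every unit of $\Z[i]$ is the norm of a unit of $\OO'$. Thus $\alpha\mapsto\OO'\alpha$ identifies $\Gamma'\backslash\OO'_\nu$ with the integral left ideals of norm $(\nu)$, of which there are $O(|\nu|^3)$. The operators
\[
 T_\nu f(w)=\frac1{|\nu|}\sum_{\alpha\in\Gamma'\backslash\OO'_\nu}f(\alpha w)
\]
are self-adjoint, commute, and satisfy the Hecke relations. We choose the $\phi_j$ to be real joint eigenfunctions. Their eigenvalues $\lambda_j(\nu)$ are real and multiplicative, and \eqref{hecke} holds at Gaussian primes.

Rudnick and Sarnak \cite{RuS} discovered that certain finite sums of values at special points of arithmetic $3$-manifolds vanish unless the eigenfunction is a theta lift. The next lemma is an elementary form of this phenomenon. A single point suffices because $\OO_0$ has class number one \cite[\S25.4]{Vo}. By the mass formula its only units are $\pm1$.

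\begin{lemma}\label{lem:vanish}
Let $p\equiv1\pmod4$ be a prime other than $13$, and write $p=\varpi\bar\varpi$ in $\Z[i]$. If $\phi_j(z_0)\ne0$, then $\lambda_j(\varpi)=\lambda_j(\bar\varpi)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of elements of $\OO_0$ of norm $p$, modulo $\pm1$. It is stable under quaternion conjugation $\beta\mapsto\beta^*$, and $\beta\mapsto\OO_0\beta$ is a bijection from $\mathcal S$ onto the $p+1$ left ideals of norm $p$. Since $\OO'/\varpi\OO'\cong\OO_0/p\OO_0$, the left ideals of $\OO'$ of norm $(\varpi)$ are the ideals $\OO'\beta+\OO'\varpi$ with $\beta\in\mathcal S$, each occurring once. The same holds for $\bar\varpi$.

Write $\OO'\beta+\OO'\varpi=\OO'\alpha_\beta$ with $\nr\alpha_\beta=\varpi$. Then $\beta=\gamma_\beta\alpha_\beta$ with $\gamma_\beta\in\OO'$ of norm $\bar\varpi$. The ideal $\OO'\gamma_\beta^*$ contains $\beta^*$ and $\bar\varpi$, so by comparing norms it equals $\OO'\beta^*+\OO'\bar\varpi$. Hence the $\alpha_\beta$ represent $\Gamma'\backslash\OO'_\varpi$ and the $\gamma_\beta^*$ represent $\Gamma'\backslash\OO'_{\bar\varpi}$.

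Each $\beta$ fixes $z_0$, so $\alpha_\beta z_0=\gamma_\beta^{-1}z_0=\gamma_\beta^*z_0$. It follows that $T_\varpi\phi_j(z_0)=T_{\bar\varpi}\phi_j(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The pre-trace formula \eqref{pretrace} holds on $\Gamma'\backslash\HH^3$ with $|\nu|$ in place of $\sqrt n$ and with the kernel $k(r)=-g'(r)/(2\pi\sinh r)$; see \cite[\S3.5]{EGM}. Take $g$ and $h$ as in \eqref{testfn}, but with $L=1$. Then $k(0)\asymp T^2$, $k(r)\ll T/r$, and $k(r)=0$ for $r>1$. Separating the scalars and using \eqref{dioph} for the other terms, we get
\begin{equation}\label{twisted3}
 \sum_{t_j\in\R}h(t_j)\lambda_j(\nu)\phi_j(w)^2=k(0)\frac{\mathbf 1_{\nu\text{ is a square}}}{|\nu|}+O(T|\nu|^{A+2}).
\end{equation}
The non-real $t_j$ contribute $O(|\nu|^2)$ and are included in the error term.

Put $P=T^{1/(4A+9)}$, and let $\PP$ be the set of primes $p\equiv1\pmod 4$ in $[P,2P]$. In the manner of \cite{IS}, we use the amplifier
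\[
 \mathcal A_j=\sum_{p\in\PP}\big(\lambda_j(p)+\lambda_j(p^2)\big).
\]
If $\phi_j(z_0)\ne0$, then by Lemma \ref{lem:vanish} the summand at $p$ equals $u+(u-1)^2$ with $u=\lambda_j(\varpi)^2$. This is at least $3/4$, so $\mathcal A_j\ge\frac34|\PP|$.

Now expand $\mathcal A_j^2$ and apply \eqref{twisted3}. A pair $p\ne p'$ gives four terms $\lambda_j(\nu)$, of which only $\nu=(pp')^2$ is a square. A pair $p=p'$ gives $O(1)$ terms with $\nu\mid p^4$. Hence
\[
 \sum_{t_j\in\R}h(t_j)\mathcal A_j^2\phi_j(w)^2\ll T^2|\PP|+T|\PP|^2P^{4A+8}\ll T^2|\PP|,
\]
and therefore
\[
 \sum_{\substack{|t_j-T|\le1\\ \phi_j(z_0)\ne0}}\phi_j(w)^2\ll\frac{T^2}{|\PP|}.
\]
The pre-trace formula with $\nu=1$ gives $\sum_{|t_j-T|\le1}\phi_j(z_0)^2\ll T^2$. Since $|\PP|\gg P/\log P$, Cauchy--Schwarz yields
\begin{equation}\label{window3}
 \sum_{|t_j-T|\le1}|\phi_j(z_0)\phi_j(w)|\ll T^{2-\delta}\qquad\text{for every }0<\delta<\frac1{8A+18}.
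\end{equation}

It remains to smooth the cutoff, for which we use \eqref{cutoff} with $L=1$. A Diophantine point does not lie in $\Gamma'z_0$, so the geometric side has $O(1)$ terms, each of size $O(T)$. As in the proof of Proposition \ref{prop:smooth},
\[
 N(T;z_0,w)\ll T+\sum_{t_j\in\R}\frac{|\phi_j(z_0)\phi_j(w)|}{(1+|t_j-T|)^4}.
\]
By \eqref{window3}, applied to each unit interval, the right-hand side is $O(T^{2-\delta})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E. Assing and V. Blomer, \emph{Simultaneous equidistribution, periods and subconvexity}, arXiv:2612.28673.

\bibitem{Be} P. H. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{BBR} V. Blomer, F. Brumley and M. Radziwi{\l}{\l}, \emph{Joint Linnik problems}, arXiv:2603.05609.

\bibitem{BGGS} E. Bogomolny, B. Georgeot, M.-J. Giannoni and C. Schmit, \emph{Arithmetical chaos}, Phys. Rep. \textbf{291} (1997), 219--324.

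\bibitem{BGS} E. Bogomolny, U. Gerland and C. Schmit, \emph{Singular statistics}, Phys. Rev. E \textbf{63} (2001), 036206.

\bibitem{CG} Y. Canzani and J. Galkowski, \emph{Weyl remainders: an application of geodesic beams}, Invent. Math. \textbf{232} (2023), 1195--1272.

\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, \emph{The hyperbolic circle problem over Heegner points}, arXiv:2506.13883.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens. I}, Ann. Inst. Fourier \textbf{32} (1982), no. 3, 275--286.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{Di} P. Dimakis, \emph{Off-diagonal bounds for spectral projector kernels}, arXiv:2609.33957.

\bibitem{EGM} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Groups acting on hyperbolic space}, Springer, 1998.

\bibitem{Gao} P. Gao, \emph{Sharp upper bounds for moments of quadratic Dirichlet $L$-functions}, arXiv:2101.08483.

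\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem{JP} D. Jakobson and I. Polterovich, \emph{Estimates from below for the spectral function and for the remainder in local Weyl's law}, Geom. Funct. Anal. \textbf{17} (2007), 806--838.

\bibitem{Ke} B. Keeler, \emph{A logarithmic improvement in the two-point Weyl law for manifolds without conjugate points}, Ann. Inst. Fourier \textbf{74} (2024), 719--762.

\bibitem{Mi} D. Mili\'cevi\'c, \emph{Large values of eigenfunctions on arithmetic hyperbolic surfaces}, Duke Math. J. \textbf{155} (2010), 365--401.

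\bibitem{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{RuS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{RU} Z. Rudnick and H. Uebersch\"ar, \emph{On the eigenvalue spacing distribution for a point scatterer on the flat torus}, Ann. Henri Poincar\'e \textbf{15} (2014), 1--27.

\bibitem{Se} P. \v Seba, \emph{Wave chaos in singular quantum billiard}, Phys. Rev. Lett. \textbf{64} (1990), 1855--1858.

\bibitem{Sh} T. Shigehara, \emph{Conditions for the appearance of wave chaos in quantum singular systems with a pointlike scatterer}, Phys. Rev. E \textbf{50} (1994), 4357--4370.

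\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Vo} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
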